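\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Nonlinear response of interferometric gravitational wave detectors to waves from many directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Killing vector derivation of the detector response treats one weak plane wave. Any two plane waves still share two Killing vectors, and I use this to find the complete second order light travel time between free test masses in closed form, for any superposition of waves and including their mutual interaction. The result consists of terms evaluated at the two masses and one integral of the gravitational Compton amplitude along the ray. It is bounded uniformly in the wave directions. Unlike the first order delay it accumulates with distance: in an isotropic Gaussian background its power spectrum grows linearly with the arm length. The same method gives the response to all orders in one wave and first order in the others.
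\end{abstract}

\maketitle

Cornish~\cite{Cornish}, following Estabrook and Wahlquist~\cite{EW} and simplifying a calculation by Finn~\cite{Finn}, derived the delay of light between two free test masses from three Killing vectors of a weak plane wave. By linearity this covers any superposition of waves. At the next order it does not, because the waves interact and each displaces the ray on which the others act.

Harte~\cite{Harte} solved the problem exactly for a single plane wave. For general perturbations, Dom\`enech, Pi and Wang~\cite{DPW} found the quadrupolar part of the second order delay, and Magi and Yoo~\cite{MY} expressed the full second order timing modulation in terms of a metric that must be supplied separately. The closest calculation to the present one is by Zhu~\cite{Zhu}, who solved the second order vacuum equations in Fourier space and obtained a redshift kernel. That kernel is a sum of scalar, vector and tensor projections, with denominators that vanish for parallel waves. It is evaluated at the unperturbed emission event, and so omits the shift in emission time and the change in the direction of the ray.

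Here I show that Killing vectors give the whole second order response in closed form, Eq.~(\ref{main}). Second order terms involve the waves two at a time, and any two non-parallel plane waves collide head-on in a suitable frame~\cite{Szekeres,Griffiths}. I then show that the response is regular for nearly parallel waves, derive its growth with distance, Eq.~(\ref{spectrum}), and extend it to all orders in one of the waves, Eq.~(\ref{strong}).

Use units with $c=1$ and signature $(-+++)$. Let the waves travel in distinct directions $n_a$, with phases $u_a=t-n_a\cdot{\bf x}$ and null covectors $\ell_a=du_a$, and put
\[
\sigma_{ab}=-\ell_a\cdot\ell_b=1-n_a\cdot n_b .
\]
Their transverse-traceless profiles $h_a(u_a)$ are smooth and vanish for $u_a<u_0$. In synchronous coordinates tied to test masses that are initially at rest,
\begin{equation}
ds^2=-dt^2+(\delta_{ij}+h_{ij}+f_{ij}+\dots)\,dx^idx^j ,
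\end{equation}
where $h=\sum_a h_a$ and $f$ is quadratic in the waves. Orders refer to the Taylor expansion in a common amplitude.

I assume that no additional free wave comes in at second order. Precisely, each wave on its own is the exact plane wave with transverse metric proportional to $\exp h_a$, and the cross term of two waves vanishes until both have arrived. Any other choice of $f$ differs by a solution of the linearized equations, whose effect is given by the first order theory. I write $h(q,q)=h_{ij}q^iq^j$, $h_a\!:\!h_b={\rm tr}(h_ah_b)$, $D=\partial_t$ and $H_a=D^{-1}h_a$. Inverse derivatives denote integration from the past.

The emitter and receiver sit at ${\bf x}_e$ and ${\bf x}_r={\bf x}_e+L\hat r$. Light received at proper time $t$ was emitted at proper time $t-T(t)$. The fractional frequency shift is $-dT/dt$, and a round trip takes $T_{\rm back}(t)+T_{\rm out}(t-T_{\rm back}(t))$, so $T$ determines the Doppler, pulsar timing and interferometer signals.

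Each pair of waves has its own Killing vectors, so we need a quantity that can be computed in a different gauge for each pair and then added up. The Hamilton--Jacobi equation, familiar in this context from time transfer functions~\cite{TL}, provides one. For a constant future-directed causal vector $p$ not parallel to any wave, let $S=p\cdot x+W(x,p)$ solve
\begin{equation}\label{HJ}
g^{\mu\nu}\partial_\mu S\,\partial_\nu S=p\cdot p ,
\end{equation}
with $W=0$ in the flat region ahead of the waves. The function $S$ is homogeneous of degree one in $p$. Differentiating Eq.~(\ref{HJ}) with respect to $p$ shows that $\partial_pS$ advances by $p$ per unit affine parameter along the geodesics with incoming momentum $p$.

Applied to the initial four-velocity $U$ of the masses, this says that in any gauge the synchronous coordinates are
\begin{equation}\label{sync}
X=x+\xi(x),\qquad \xi=\partial_pW(x,p)\big|_{p=U} .
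\end{equation}
Define $\Phi$ by $S=p\cdot X+\Phi(X,p)$. It does not depend on the gauge in which $W$ was found.

Applied to null $p$, it says that two events lie on a light ray when the difference of $\partial_pS$ between them is proportional to $p$. Equivalently, the difference of $S$ vanishes and is stationary on the null cone. With $p=(1,q)$ this gives the exact relation
\begin{equation}\label{exact}
T=\mathop{\rm stat}_{|q|=1}\big[L\,\hat r\cdot q+\Phi(t,{\bf x}_r,q)-\Phi(t-T,{\bf x}_e,q)\big] .
\end{equation}

Let $A_a=\ell_a\cdot p=1-n_a\cdot q$. In synchronous coordinates the first two orders of Eq.~(\ref{HJ}) give
\begin{align}
\Phi^{(1)}&=\sum_a\frac{H_a(q,q)}{2A_a},\label{first}\\
2p\cdot\partial\Phi^{(2)}&=(f-h^2)(q,q)+\kappa^2-|K|^2-2h(q,K),\label{transport}
\end{align}
where $\kappa_a=h_a(q,q)/2A_a$, $\kappa=\sum_a\kappa_a$ and $K=\sum_a\kappa_an_a$.

Let $\Delta$ denote the value at $(t,{\bf x}_r)$ minus the value at $(t-L,{\bf x}_e)$, with $q=\hat r$. For $q=\hat r+\delta q$, the bracket in Eq.~(\ref{exact}) depends on $\delta q$ at second order through $B\cdot\delta q-L|\delta q|^2/2$, where
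\begin{equation}\label{B}
B=\sum_a\left[\frac{\Delta H_a\,q}{A_a}+\frac{\Delta H_a(q,q)}{2A_a^2}\,n_a\right]_\perp
\end{equation}
is the gradient of $\Delta\Phi^{(1)}$ orthogonal to $q$. The stationary point is $\delta q=B/L$, so
\begin{equation}\label{expand}
T^{(1)}=\Delta\Phi^{(1)},\quad
T^{(2)}=\Delta\Phi^{(2)}+T^{(1)}\kappa_e+\frac{|B|^2}{2L},
\end{equation}
with $\kappa_e$ the value of $\kappa$ at emission. The first of these is the delay of Ref.~\cite{Cornish}. The second order Einstein equations and Eq.~(\ref{transport}) are linear in $f$ and $\Phi^{(2)}$, with sources quadratic in $h$. Hence $f=\sum_{a\le b}f_{ab}$ and $\Phi^{(2)}=\sum_{a\le b}\Phi_{ab}$, and each term can be computed with only waves $a$ and $b$ present.

Consider then waves 1 and 2, and write $\sigma=\sigma_{12}$. Neither depends on the Cartesian coordinates $y^A$ of the plane orthogonal to $\ell_1$ and $\ell_2$. The corresponding Killing vectors lead to the colliding wave metric
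\begin{equation}
ds^2=-\frac{2}{\sigma}e^{-M}du_1du_2+\rho\,G_{AB}\,dy^Ady^B ,
\end{equation}
with $\det G=1$. With $\partial_a=\partial/\partial u_a$ and $J_a=G^{-1}\partial_aG$, the vacuum equations are~\cite{Szekeres,Griffiths}
\begin{equation}\label{einstein}
\begin{gathered}
\partial_1\partial_2\rho=0,\qquad \partial_1(\rho J_2)+\partial_2(\rho J_1)=0,\\
\partial_1\partial_2M=\tfrac14{\rm tr}\,J_1J_2-\frac{\partial_1\rho\,\partial_2\rho}{2\rho^2},\\
\partial_a^2\rho+\partial_a\rho\,\partial_aM-\frac{(\partial_a\rho)^2}{2\rho}+\frac{\rho}{4}{\rm tr}\,J_a^2=0 .
\end{gathered}
\end{equation}
Let $\gamma_a$ be the projection of $h_a$ onto the $y$ plane. It is traceless, and differs from $h_a$ by a term $\ell_a\otimes v(u_a)+v(u_a)\otimes\ell_a$, which is pure gauge. Through second order Eqs.~(\ref{einstein}) are solved by
\begin{equation}\label{solution}
\begin{gathered}
G=\exp(\gamma_1+\gamma_2),\qquad M=\tfrac14\gamma_1\!:\!\gamma_2,\\
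\rho=1-\tfrac14\textstyle\sum_a\partial_a^{-2}(\gamma_a'\!:\!\gamma_a') ,
\end{gathered}
\end{equation}
since the commutators $[\gamma_1',\gamma_2']$ cancel in the equation for $G$.

For a single wave we may take the unused direction to be $-n_a$, which makes these coordinates synchronous. If $\Pi_a$ is the projector transverse to $n_a$, then
\begin{equation}\label{faa}
f_{aa}=\tfrac14\big[h_a\!:\!h_a-D^{-2}(h_a'\!:\!h_a')\big]\Pi_a .
\end{equation}
For $|q|=1$ we have $\Pi_a(q,q)=A_a(2-A_a)$, and Eq.~(\ref{transport}) gives $\Phi_{aa}=\Psi_{aa}$, where
\begin{equation}\label{self}
\Psi_{aa}=-\frac{2-A_a}{8}\,D^{-1}\big[h_a\!:\!h_a+D^{-2}(h_a'\!:\!h_a')\big].
\end{equation}

The cross term is bilinear, so it suffices to take $h_a=F_a(u_a)\,e_a\otimes e_a$ with circular polarization vectors, $e_a\cdot e_a=e_a\cdot n_a=0$. Put
\[
\zeta=e_1\cdot e_2,\quad \alpha_a=e_a\cdot q,\quad \beta_1=e_1\cdot n_2,\quad \beta_2=e_2\cdot n_1 .
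\]
Then $\gamma_a=F_a\,\varepsilon_a\otimes\varepsilon_a$ with $\varepsilon_a=e_a-\beta_a\ell_a/\sigma$, and
\[
\varepsilon_a\cdot p=\alpha_a-\beta_aA_a/\sigma,\qquad
\varepsilon_1\cdot\varepsilon_2=\zeta+\beta_1\beta_2/\sigma .
\]
On functions of $(u_1,u_2)$ we have $D=\partial_1+\partial_2$ and $P\equiv p\cdot\partial=A_1\partial_1+A_2\partial_2$. These operators and their inverses commute on functions that vanish until both waves arrive, so they can be handled algebraically.

In the metric (\ref{solution}), Eq.~(\ref{HJ}) gives $W_a'=\gamma_a(p,p)/2A_a$ at first order. Its bilinear part is
\[
2PW_{12}=2\sigma W_1'W_2'-p\cdot\gamma_1\gamma_2\,p+\frac{2A_1A_2}{\sigma}M .
\]
The right side is a perfect square:
\begin{align}
PW_{12}&=\frac{N^2F_1F_2}{4\sigma A_1A_2},\label{W}\\
N&=A_1A_2\,\varepsilon_1\cdot\varepsilon_2-\sigma(\varepsilon_1\cdot p)(\varepsilon_2\cdot p)\nonumber\\
&=A_1A_2\zeta+A_1\beta_1\alpha_2+A_2\beta_2\alpha_1-\sigma\alpha_1\alpha_2 .\nonumber
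\end{align}
When the frequencies of the two waves along $p$ sum to zero, this is the known factorized form of the gravitational Compton amplitude~\cite{CSS}.

It remains to pass to synchronous coordinates. By Eq.~(\ref{sync}), $\Phi$ is $W-p\cdot\xi$ evaluated at $x=X-\xi$. At first order this returns Eq.~(\ref{first}), and at second order
\[
\Phi_{12}=W_{12}-p\cdot\xi_{12}-(\ell_2\cdot\xi_1)\kappa_2-(\ell_1\cdot\xi_2)\kappa_1 .
\]
Differentiating $W_1$ gives $\ell_2\cdot\xi_1=H_1(n_2,n_2)/2\sigma$, which is the delay of wave 2 by wave 1. By homogeneity, $p\cdot\xi_{12}$ is the Taylor expansion of $W_{12}$ through first order in $q$. Using Eq.~(\ref{W}),
\begin{multline}\label{Phi}
4\sigma\Phi_{12}=\bigg[\frac{N^2}{A_1A_2P}-\frac{\zeta^2(A_2\partial_1+A_1\partial_2)}{D^2}\\
-\frac{2\zeta(\beta_1\alpha_2+\beta_2\alpha_1)}{D}
-\frac{\beta_1^2\alpha_2^2}{A_2\partial_1}-\frac{\beta_2^2\alpha_1^2}{A_1\partial_2}\bigg]F_1F_2 .
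\end{multline}

For $|q|=1$ the first term has a simple meaning. Let $R_a$ be the reflection that exchanges $n_a$ and $q$, so that $\tilde h_a=R_ah_aR_a$ is the strain carried onto the plane transverse to the light ray. Since $R_ae_a=e_a+(n_a-q)\alpha_a/A_a$, we have $N=A_1A_2\,(R_1e_1)\cdot(R_2e_2)$. The other terms contribute to $\Phi_{12}$ the amount
\begin{multline}\label{cross}
\Psi_{12}=-\frac{1}{2\sigma}\Big[\tfrac12D^{-2}\big(A_2\,h_1'\!:\!h_2+A_1\,h_1\!:\!h_2'\big)\\
+D^{-1}\,q\cdot(h_1h_2n_1+h_2h_1n_2)\\
+H_1(n_2,n_2)\,\kappa_2+H_2(n_1,n_1)\,\kappa_1\Big].
\end{multline}
Inserting these in Eq.~(\ref{expand}) gives the second order response to any superposition of waves:
\begin{multline}\label{main}
T^{(2)}=\sum_{a<b}\frac{A_aA_b}{4\sigma_{ab}}\int_0^L\tilde h_a\!:\!\tilde h_b\,d\lambda\\
+\sum_{a\le b}\Delta\Psi_{ab}+T^{(1)}\kappa_e+\frac{|B|^2}{2L}.
\end{multline}
The integral runs along the unperturbed ray. Every other term is computed from the waves on the world lines of the two masses.

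Individual terms in Eq.~(\ref{main}) diverge as $\sigma_{ab}\to0$, but their sum does not. To see this, let $m=(n_2-n_1)/\sqrt{2\sigma}$, a unit vector, so that
\[
\beta_1=\sqrt{2\sigma}\,e_1\cdot m,\qquad \beta_2=-\sqrt{2\sigma}\,e_2\cdot m,
\]
and $A_1-A_2=\sqrt{2\sigma}\,m\cdot q$. Apply $P$ to Eq.~(\ref{Phi}), expand $N^2$, and use
\begin{gather*}
A_1A_2D^2-P(A_2\partial_1+A_1\partial_2)=-(A_1-A_2)^2\partial_1\partial_2,\\
A_1D-P=(A_1-A_2)\partial_2,\\
A_2D-P=(A_2-A_1)\partial_1 .
\end{gather*}
The terms that contain operators combine into another square, and the result is
\begin{multline}\label{regular}
2P\Phi_{12}=\bigg[-\partial_1\partial_2(w\cdot q)^2-\zeta\alpha_1\alpha_2+\frac{\sigma\alpha_1^2\alpha_2^2}{2A_1A_2}\\
-\alpha_1\alpha_2\Big(\frac{\beta_1\alpha_2}{A_2}+\frac{\beta_2\alpha_1}{A_1}\Big)\bigg]F_1F_2 ,
\end{multline}
where
\[
w=\frac{\zeta\,m}{D}-\frac{(e_1\cdot m)\,e_2}{\partial_1}-\frac{(e_2\cdot m)\,e_1}{\partial_2}.
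\]

The last two terms of Eq.~(\ref{regular}) are exactly the bilinear part of $\kappa^2-|K|^2-2h(q,K)$ in Eq.~(\ref{transport}), as they must be. The rest determines the second order metric:
\begin{equation}\label{metric}
f=\tfrac12h^2-\tfrac12\sum_{a,b}Q_{ab},
\end{equation}
with $Q_{12}=\partial_1\partial_2\,w\otimes w\,F_1F_2$. The appearance of a square is in keeping with the double copy structure of perturbative solutions~\cite{MS}. For general profiles, with $\odot$ the symmetrized product,
\begin{multline}\label{Q}
Q_{12}=D^{-2}(h_1'\!:\!h_2')\,m\otimes m+2\,(h_1m)\odot(h_2m)\\
-2\,m\odot D^{-1}(h_1'h_2+h_2'h_1)\,m\\
+H_1(m,m)\,h_2'+H_2(m,m)\,h_1' ,
\end{multline}
while Eq.~(\ref{faa}) gives $Q_{aa}=\frac12D^{-2}(h_a'\!:\!h_a')\Pi_a$.

There are two immediate checks. First, $w\cdot w=\zeta^2/D^2$, so $\partial_t^2\ln\det g_{ij}=-\frac12\dot h\!:\!\dot h$, which is the equation $R_{tt}=0$. Second, as $n_2\to n_1$ the limit of $Q_{12}$ depends on the direction of approach $m$. The mean of $w\otimes w$ over that direction is $\zeta^2\Pi_1/2D^2$, which reproduces the single wave term $Q_{aa}$.

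No inverse power of $\sigma$ remains in Eq.~(\ref{Q}), and this gives a uniform bound. Suppose that $u_a\le u_0+\tau$ along the ray for all $a$, and let $s=\sum_a\sup\|h_a'\|$, with the operator norm taken over this range of phases. Then $\sum_a\sup\|h_a\|\le s\tau$ and $\sum_a\sup\|H_a\|\le s\tau^2/2$, so $\|f\|$ is at most a constant times $(s\tau)^2$. The part of $q$ transverse to $n_a$ has squared length at most $2A_a$. Hence $|\kappa_a|\le\|h_a\|$, and the term $B_a$ of Eq.~(\ref{B}) obeys
\begin{equation}\label{Bbound}
|B_a|\le(8/A_a)^{1/2}\,\|\Delta H_a\| .
\end{equation}
Since $\|\Delta H_a\|\le A_aL\sup\|h_a\|$, Eqs.~(\ref{transport}) and (\ref{expand}) give
\begin{equation}
|T^{(2)}|\le C\,L\,(s\tau)^2 ,
\end{equation}
where the numerical constant $C$ is independent of the number of waves and of their directions. In the form given by Eqs.~(\ref{transport}), (\ref{expand}) and (\ref{metric}), the result therefore extends to continuous distributions of directions. The case $\hat r=n_a$ follows by continuity, since the light travel time is smooth in the end points.

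The integral in Eq.~(\ref{main}) produces an effect that is absent at first order, where the delay from an oscillating wave does not build up with distance (see Ref.~\cite{KJ} for the related statement about deflections). Take $h_a={\rm Re}\,({\cal E}_ae^{2\pi i\nu_au_a})$ with positive frequencies $\nu_1\ne\nu_2$, and use the steady state solution, in which each derivative is replaced by $2\pi i$ times the corresponding frequency. If $\nu_1A_1=\nu_2A_2$, the beat between the waves keeps a constant phase along the ray. The part of $T^{(2)}$ at the beat frequency is then
\[
\frac{LA_1A_2}{8\sigma}\,{\rm Re}\big[\tilde{\cal E}_1\!:\!\tilde{\cal E}_2^*\,e^{2\pi i(\nu_1u_1-\nu_2u_2)}\big]
\]
plus terms that stay bounded as $L\to\infty$.

A stochastic background with a continuous spectrum contains such pairs. Let it be Gaussian, stationary, isotropic and unpolarized, with $\langle h\!:\!h\rangle=2\int_0^\infty S_h\,d\nu$, and let $S_h$ be continuous with compact support in $(0,\infty)$. With polarization tensors of squared norm 2, each mode amplitude has variance $S_h(|\nu|)/16\pi$ per unit frequency and solid angle. Let ${\cal K}$ be the bilinear part of $T^{(2)}$ for two unit modes whose frequencies, of either sign, add up to a fixed $\nu=\nu_1+\nu_2>0$. By Wick's theorem the one-sided spectrum of $T^{(2)}$ is
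\[
S^{(2)}(\nu)=\int d\nu_1\frac{S_h(|\nu_1|)S_h(|\nu_2|)}{(16\pi)^2}\int d^2n_1d^2n_2\sum_{\rm pol}|{\cal K}|^2 .
\]

For a unit mode $\|\Delta H_a\|=O(\min(A_aL,1))$, so Eq.~(\ref{Bbound}) gives $B_a=O(\sqrt L)$. The last two terms of Eq.~(\ref{expand}) are therefore bounded uniformly in $L$ and in the directions, and
\[
{\cal K}={\cal R}\int_0^Le^{-2\pi i\chi\lambda}d\lambda+O(1),\qquad \chi=\nu_1A_1+\nu_2A_2 .
\]
Here ${\cal R}$ is the kernel of $P\Phi_{12}$, which is bounded by Eq.~(\ref{regular}).

The squared modulus of the integral, divided by $L$, is a Fej\'er kernel and tends to $\delta(\chi)$. We may pass to this limit under the angular integrals. Indeed, $d^2n_a=dA_a\,d\varphi_a$, and ${\cal R}$ is continuous wherever $n_1$, $n_2$ and $q$ are distinct, which holds almost everywhere on $\chi=0$. By dominated convergence, the density of $|{\cal R}|^2d^2n_1d^2n_2$ with respect to $\chi$ is bounded and is continuous at $\chi=0$. The $O(1)$ terms drop out of $S^{(2)}/L$ by the Cauchy--Schwarz inequality.

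On $\chi=0$ the term $P\Psi_{12}$ vanishes, leaving the Compton kernel, for which $\sum_{\rm pol}|{\cal R}|^2=A_1^2A_2^2/2\sigma^2$. The azimuthal integrals are
\[
\int\frac{d\varphi_1d\varphi_2}{\sigma^2}=\frac{4\pi^2(A_1+A_2-A_1A_2)}{|A_1-A_2|^3}.
\]
The frequencies must be $-\nu'$ and $\nu'+\nu$ with $\nu'>0$, in either order. In the first order $A_2=rA_1$ with $r=\nu'/(\nu'+\nu)$, and the angular integral becomes
\begin{multline*}
\frac{2\pi^2r^2}{(\nu'+\nu)(1-r)^3}\int_0^2A^2(1+r-rA)\,dA\\
=\frac{8\pi^2}{3}\,\frac{\nu'^2(\nu'+2\nu)}{\nu^3(\nu'+\nu)} .
\end{multline*}
Adding the two orders gives
\begin{multline}\label{spectrum}
\lim_{L\to\infty}\frac{S^{(2)}(\nu)}{L}=\frac{1}{48\nu^3}\int_0^\infty d\nu'\,\frac{\nu'^2(\nu'+2\nu)}{\nu'+\nu}\\
\times S_h(\nu')\,S_h(\nu'+\nu).
\end{multline}

The first order spectrum tends instead to $S_h/12\pi^2\nu^2$, independent of $L$. For a broad spectrum the ratio of the two is of order $h^2\nu L$, far too small for existing detectors. Below the band occupied by the waves, however, $T^{(1)}$ has no power and $S^{(2)}$ is the leading signal. The zero frequency part of $T^{(2)}$ is not included here. It describes the mean curvature produced by the waves, and the expansion applies to arms that are short compared with that radius of curvature.

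The two Killing vectors also give results beyond second order. Let wave 1 have any amplitude, with $\rho G=V^TV$, where $V(u_1)$ starts from the identity and $V'V^{-1}$ is symmetric, with trace-free part $\Sigma$. We work in the region before $\rho=\det V$ first vanishes. Add wave 2 to linear order by setting $\delta\rho=0$ and $\delta(\rho G)=V^T\phi V$, with $\phi$ symmetric and traceless. Then
\[
VJ_1V^{-1}=2\Sigma+[\Sigma,\phi]+\partial_1\phi,\qquad VJ_2V^{-1}=\partial_2\phi ,
\]
and the equation for $G$ reduces to $\partial_1(\rho^{1/2}\partial_2\phi)=0$. All of Eqs.~(\ref{einstein}) are satisfied by
\begin{equation}
\phi=\rho^{-1/2}\gamma_2,\qquad M=\tfrac12\,\gamma_2\!:\!\partial_1^{-1}(\rho^{-1/2}\Sigma).
\end{equation}
Linear perturbations of plane waves are known to be solvable in general~\cite{ACMN}, and this is the form needed here.

Let $p_y$ be the projection of $p$ onto the $y$ plane and $z=(V^T)^{-1}p_y$. For wave 1 alone, $W_1'=(|p_y|^2-|z|^2)/2A_1$ exactly. Thus $\Phi_1$ is given by Eq.~(\ref{first}) with $h_1$ replaced by $1-(V^TV)^{-1}$, whatever the direction $n_2$. The linear change in $W$ is the integral of $\frac12\delta g_{\mu\nu}\dot x^\mu\dot x^\nu$ along the geodesic of wave 1:
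\begin{equation}
\delta W=\int_{-\infty}^0\Big[\tfrac12\phi(z,z)+\frac{A_1}{\sigma}(A_2-\sigma W_1')M\Big]d\lambda .
\end{equation}
The path has phases $u_1(\lambda)=u_1+A_1\lambda$ and
\[
u_2(\lambda)=u_2+A_2\lambda-\frac{\sigma}{A_1}\big[W_1(u_1(\lambda))-W_1(u_1)\big].
\]
Varying Eq.~(\ref{sync}) at fixed $X$ gives
\[
\delta\Phi=\delta W(x,p)-(p+\Phi_1'\ell_1)\cdot\partial_p\delta W(x,p)\big|_{p=U},
\]
evaluated at $x=X-\partial_pW_1|_{p=U}$. The change in $q$ does not affect the stationary value in Eq.~(\ref{exact}), so
\begin{equation}\label{strong}
\delta T=\frac{\delta\Phi_r-\delta\Phi_e}{1-\Phi_{1,e}'} ,
\end{equation}
where $q$ and the emission time take their exact values for wave 1 alone~\cite{Harte}. The contributions of several weak waves, none parallel to wave 1, simply add. For two crossing waves Eq.~(\ref{strong}) supplies every term of the form $h_1^kh_2$ or $h_1h_2^k$, so their response is now known through third order.

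The derivation above uses the same symmetries as that of Ref.~\cite{Cornish}, but collects the conserved momenta into the gauge independent function $\Phi$, which allows pairs of waves with different Killing vectors to be combined. The change of aim stressed by Finn drops out of the first order delay, and enters at second order as the term $|B|^2/2L$. I have assumed geometric optics, free test masses and a flat background. I have not obtained the third order terms that couple three different waves, which share only one Killing vector.

\begin{thebibliography}{99}
\bibitem{Cornish} N.~J. Cornish, Phys. Rev. D {\bf 80}, 087101 (2009).
\bibitem{EW} F.~B. Estabrook and H.~D. Wahlquist, Gen. Relativ. Gravit. {\bf 6}, 439 (1975).
\bibitem{Finn} L.~S. Finn, Phys. Rev. D {\bf 79}, 022002 (2009).
\bibitem{Harte} A.~I. Harte, Class. Quantum Grav. {\bf 32}, 175017 (2015), arXiv:1502.03658.
\bibitem{DPW} G. Dom\`enech, S. Pi and A. Wang, arXiv:2512.15704.
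\bibitem{MY} M. Magi and J. Yoo, arXiv:2609.13364.
\bibitem{Zhu} Q.-H. Zhu, arXiv:2301.00311.
\bibitem{Szekeres} P. Szekeres, J. Math. Phys. {\bf 13}, 286 (1972).
\bibitem{Griffiths} J.~B. Griffiths, {\it Colliding Plane Waves in General Relativity} (Oxford University Press, 1991), Chap.~6.
\bibitem{TL} P. Teyssandier and C. Le Poncin-Lafitte, Class. Quantum Grav. {\bf 25}, 145020 (2008).
\bibitem{CSS} S.~Y. Choi, J.~S. Shim and H.~S. Song, Phys. Rev. D {\bf 51}, 2751 (1995).
\bibitem{MS} S. Mizera and B. Skrzypek, J. High Energy Phys. 10 (2018) 018.
\bibitem{KJ} N. Kaiser and A. Jaffe, Astrophys. J. {\bf 484}, 545 (1997).
\bibitem{ACMN} T. Adamo, E. Casali, L. Mason and S. Nekovar, Class. Quantum Grav. {\bf 35}, 015004 (2018).
\end{thebibliography}

\end{document}
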